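\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\EE}{\mathbb E}
\newcommand{\CD}{\mathcal D}
\newcommand{\CG}{\mathcal G}
\newcommand{\CS}{\mathcal S}
\newcommand{\CP}{\mathcal P}
\newcommand{\CL}{\mathcal L}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Kawasaki dynamics is Bernoulli}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Bernoulli action, Kawasaki dynamics, exclusion process, entropy production}
\subjclass[2020]{Primary 37A35, 37A60, 60K35}

\begin{abstract}
We prove that the equilibrium Kawasaki dynamics of a strongly mixing
lattice gas is Bernoulli under space-time translations. In particular,
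its time evolution is a Bernoulli flow. The exchange rates may be any
positive, reversible, translation invariant rates of finite range. The
result covers
\begin{enumerate}
\item speed-change exclusion processes, at every density and in every dimension;
\item finite-range lattice gases at high temperature, and at every
temperature in dimension one;
\item the planar Ising lattice gas in its whole uniqueness region,
except at the critical point.
\end{enumerate}
The proof uses a form of the very weak Bernoulli condition in which the
gaps between blocks may be any fixed multiple of the blocks themselves.
We verify it by bounding the information shared by parabolic blocks of
space-time.
\end{abstract}
\maketitle

\section{Introduction}\noindent
Let $\Omega=\{0,1\}^{\ZZ^d}$. For $\eta\in\Omega$, we write $\eta^x$ for
$\eta$ with the value at $x$ flipped, $\eta^{xy}$ for $\eta$ with the
values at $x$ and $y$ exchanged, and $\eta_V$ for the restriction to a
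set $V$. Distances are in the supremum norm, and $B(x,n)$ is the closed
ball of radius $n$. Fix a real-valued, translation invariant interaction
of range at most $R$. Let $\mathcal U$ be its formal Hamiltonian,
including the chemical potential, and let $\mu_\Lambda^\xi$ be the Gibbs
measure in a finite set $\Lambda$ with boundary condition $\xi$.

By a \emph{reversible dynamics} we mean a Markov process on $\Omega$
with generator
$$
\CL f(\eta)=\sum_{z\in\ZZ^d}\sum_{\eta'}c_z(\eta,\eta')\bigl(f(\eta')-f(\eta)\bigr).
$$
Here $\eta'$ runs over the configurations that agree with $\eta$ outside
$N_z=B(z,R)$. The rates $c_z\ge0$ are translates of each other, depend
only on the restrictions of $\eta$ and $\eta'$ to $N_z$, and satisfy
$$
c_z(\eta,\eta')=e^{\mathcal U(\eta)-\mathcal U(\eta')}c_z(\eta',\eta).
$$
The dynamics \emph{permits exchanges} if, for all neighbours $x,y$ and
all $\eta$, one can go from $\eta$ to $\eta^{xy}$ in at most $R$ moves,
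each having positive rate $c_z$ for some $z\in B(x,R)$. We are free to
enlarge $R$. The main example is \emph{Kawasaki dynamics}, whose moves
are exactly the exchanges between neighbours, so that the number of
particles is conserved. Spin-flip dynamics with positive rates also
permit exchanges.

Tile $\ZZ^d$ by the cubes $Kv+[0,K)^d$, $v\in\ZZ^d$, and call a set
\emph{regular} if it is a union of tiles. The interaction is
\emph{strongly mixing}, in the sense of Martinelli and Olivieri
\cite{MO}, if there are $K$, $C$ and $c>0$ such that
\begin{equation}\label{SM}
\bigl\|\mu_\Lambda^\xi(\eta_A\in\cdot)-\mu_\Lambda^{\xi^y}(\eta_A\in\cdot)\bigr\|_{TV}
\le Ce^{-c\dist(y,A)}
\end{equation}
for all finite regular $\Lambda$, all $A\subset\Lambda$,
$y\notin\Lambda$ and $\xi$. There is then a unique Gibbs measure $\mu$.
The stationary process $(\eta_t)_{t\in\RR}$ with marginal $\mu$ carries a
measure preserving action of $\ZZ^d\times\RR$. As usual \cite{OW}, we
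call this action \emph{Bernoulli} if its restriction to
$\ZZ^d\times\ZZ$ is isomorphic to the shift of an i.i.d.\ field.

For infinite systems, the space-time action is a finer object than the
time evolution alone, as Goldstein \cite{Gol} showed for independent
particles. For interacting systems, Steif proved the Bernoulli property
of spin-flip dynamics in the $M<\varepsilon$ regime \cite{St1}, and of
the upper and lower stationary processes of attractive spin systems
\cite{St2}. See also van den Berg and Steif \cite{BS}. Austin \cite{Au}
has recently related the Bernoulli property of a unique equilibrium
measure to differentiability of the pressure. He asks which reversible
systems have a Bernoulli space-time process
\cite[Question 8.1]{Au}, and also mentions systems whose moves change
several coordinates at once.

The results of Steif concern systems in which coupled copies of the
process come to agree. With a conservation law and general rates there
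is no monotonicity, and disagreements between copies driven by the same
noise can multiply. Moreover, relaxation is only diffusive \cite{LY},
even at infinite temperature. To our knowledge, the Bernoulli property
has remained open for Kawasaki dynamics with interacting rates, even
when $\mu$ is a product measure. We prove it under \eqref{SM}, and hence
for
\begin{enumerate}
\item\label{one} speed-change exclusion processes, at all densities;
\item\label{two} all finite-range interactions if $d=1$, and all
sufficiently weak ones if $d\ge2$;
\item\label{three} the planar Ising model with $\beta<\beta_c$ or with
non-zero field.
\end{enumerate}
No gradient condition is imposed on the rates.

We do not treat the critical point or the coexistence region, and we do
not give the necessary and sufficient condition requested in \cite{Au}.

The proof has two parts. The first is a coupling argument for general
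random fields. The very weak Bernoulli condition asks that a large block
be nearly independent of the preceding blocks of a tiling. We show that
the blocks need only fill a positive fraction of space, and that this
fraction may depend on the accuracy required. We couple such a sparse
array of blocks first, and cover what is left by much smaller blocks.
Thus a fixed fraction of the remaining disagreement is removed at each
scale. Couplings of growing blocks, with a cost controlled by a
quadratic quantity, were used for $g$-measures in \cite{JOP}.

The second part supplies the arrays. We observe cubes of side $r$ for a
time $t$, and leave time gaps of length $T$. The information per block
that crosses a time gap is $O(r^dT^{-d/2})$. The information per block
that is shared sideways is $O(t/r^2)+o(1)$, although the light cone has
width of order $t$. Both are small when $t=\varepsilon r^2$ and
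$T=r^2/\varepsilon$, and the density of this array does not decrease to
zero as $r$ grows. These bounds come from comparing the entropy produced
in a region with the flux through its boundary, a method that goes back
to Holley and Stroock \cite{HS} and, for conservative systems, to Fritz
\cite{Fr}. We apply it to the law of the configuration conditioned on
the observations.

The main result is as follows.

\begin{thm}\label{main}
Let $d\ge1$ and suppose that the interaction is strongly mixing. For
every reversible dynamics that permits exchanges, the stationary process
with marginal $\mu$ is Bernoulli under the action of $\ZZ^d\times\RR$.
In particular, its time evolution is a Bernoulli flow.
\end{thm}

\section{Preliminaries}

We write $H$ for entropy, $I$ for mutual information and
$D(\cdot\|\cdot)$ for relative entropy.

\subsection{The Bernoulli property and sparse arrays}

Let $X$ be a stationary random field on $\ZZ^q$ with values in a finite
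set. Let $P_A$ be the law of $X_A$, and $h$ the entropy per site. Recall
that $H(X_A)\ge h|A|$ for every finite $A$, and that $H(X_A)/|A|\to h$
along boxes whose shortest side tends to infinity. For laws $\nu,\nu'$
of configurations on $A$, let $\bar d(\nu,\nu')$ be the least expected
fraction of disagreeing sites over all couplings. This is a convex
metric, bounded by the total variation distance.

An \emph{array} consists of the \emph{blocks} $B+\gamma$, where
$B=\prod_i[0,b_i)$, $\gamma\in\prod_ip_i\ZZ$ and $p_i\ge b_i$. Its
\emph{width} is $\min b_i$ and its \emph{density} is $\prod b_i/p_i$. Let
$\CP$ be generated by the $X_{B+\gamma}$ with $\gamma<0$ in the
lexicographic order. The array is \emph{$\varepsilon$-independent} if
\begin{equation}\label{indep}
\EE\,\bar d\bigl(\operatorname{Law}(X_B\mid\CP),P_B\bigr)\le\varepsilon .
\end{equation}
By convexity, \eqref{indep} remains true when $\CP$ is made smaller.

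We use two facts from Ornstein's theory; see \cite{Or} for $q=1$ and
\cite{OW,Ka} in general. First, $X$ is Bernoulli if and only if it is
very weak Bernoulli. This means that, for each $\varepsilon>0$, the array
with $b_i=p_i=n$ is $\varepsilon$-independent for all large $n$. Second,
a $\ZZ^q$-action generated by an increasing sequence of Bernoulli
factors is Bernoulli.

\begin{thm}\label{sparse}
The field $X$ is Bernoulli if and only if, for every $\varepsilon>0$,
there is $c>0$ such that $X$ has $\varepsilon$-independent arrays of
density at least $c$ and of arbitrarily large width.
\end{thm}

\subsection{The coupling argument and the proof of Theorem \ref{sparse}}

Necessity holds with $c=1$. To prove sufficiency, let
$\Lambda_n=[0,n)^q$. A \emph{pair} on $\Lambda_n$ consists of two random
probability measures $\nu,\nu'$, on a common probability space, with
$\EE\nu=\EE\nu'=P_{\Lambda_n}$. Its \emph{cost} is
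$$
|\Lambda_n|^{-1}\,\EE\bigl[D(\nu\|P_{\Lambda_n})+D(\nu'\|P_{\Lambda_n})\bigr].
$$
Let $\Theta(n,\delta)$ be the supremum of $\EE\,\bar d(\nu,\nu')$ over
pairs of cost at most $\delta$, and put
$$
\Theta=\lim_{\delta\downarrow0}\,\limsup_{n\to\infty}\Theta(n,\delta).
$$
It suffices to prove that $\Theta=0$, which is a form of the extremality
property of \cite{OW}. Indeed, take $\nu'=P_{\Lambda_n}$, and let $\nu$
be the law of $X_{\Lambda_n}$ given the preceding cubes of the tiling.
This pair has cost $H(X_{\Lambda_n})/|\Lambda_n|-h\to0$, so $\Theta=0$
implies the very weak Bernoulli property.

Fix $\varepsilon$ and the corresponding $c$, and let $\alpha>0$. Choose
$\delta_0>0$, and then $n$, so that
$$
\Theta(n,\delta_0)\le\Theta+\alpha,\qquad
H(X_{\Lambda_n})\le(h+\alpha\delta_0)|\Lambda_n|.
$$
Since $\bar d\le1$, every pair on $\Lambda_n$ then satisfies
\begin{equation}\label{linear}
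\EE\,\bar d(\nu,\nu')\le\Theta+\alpha+\text{cost}/\delta_0 .
\end{equation}
Next choose an $\varepsilon$-independent array of density $c'\ge c$. We
take it so wide that $H(X_B)\le(h+\alpha\delta_0)|B|$ and that at most
$\alpha|B|$ sites outside $B$ are within distance $n$ of $B$.

Let $Z=(\nu,\nu')$ be a pair on a large cube $\Lambda_N$, of cost at most
$\delta$. List the blocks $B^1,\dots,B^m$ of the array contained in
$\Lambda_N$ in lexicographic order. Continue the list with those cubes
$Q^1,\dots,Q^{m'}$ of the tiling by $\Lambda_n$ that lie in $\Lambda_N$
and meet no $B^i$. As $N\to\infty$, the $B^i$ fill a fraction $c'+o(1)$
of $\Lambda_N$, and the list misses a fraction at most $\alpha+o(1)$.

Given $Z$, we generate $X\sim\nu$ and $X'\sim\nu'$ piece by piece in this
order. For each piece we use a $\bar d$-optimal coupling of the two
conditional laws given the earlier pieces. The sites that remain are
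coupled in any way. Without the conditioning on $Z$, the configuration
$X$ has law $P_{\Lambda_N}$, and $I(X;Z)\le\delta|\Lambda_N|$. The same
holds for $X'$.

Consider first the large blocks. By the chain rule,
$$
\sum_{i=1}^m I\bigl(X_{B^i};Z\mid X_{B^1},\dots,X_{B^{i-1}}\bigr)\le\delta|\Lambda_N| .
$$
By Pinsker's inequality, \eqref{indep} and the triangle inequality, the
expected fraction of disagreements on $\bigcup B^i$ is at most
$2\varepsilon+(2\delta|\Lambda_N|/m)^{1/2}$. The ratio $|\Lambda_N|/m$
converges to $|B|/c'$, which does not depend on $\delta$.

Now let $\nu_j$ be the law of $X_{Q^j}$ given $Z$ and the earlier pieces
of $X$, and define $\nu'_j$ in the same way. Then $(\nu_j,\nu'_j)$ is a
pair on $Q^j$. With $F=\bigcup B^i$ and $G=\bigcup Q^j$, we have
\begin{align*}
\sum_j\EE\,D(\nu_j\|P_{Q^j})&=m'H(X_{\Lambda_n})-H(X_G\mid X_F,Z)\\
&\le m'H(X_{\Lambda_n})+mH(X_B)-H(X_{F\cup G})+\delta|\Lambda_N|\\
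&\le(\alpha\delta_0+\delta)|\Lambda_N| ,
\end{align*}
and likewise for the $\nu'_j$. By \eqref{linear}, the expected number of
disagreements on $G$ is at most
$(\Theta+\alpha)|G|+2(\alpha+\delta/\delta_0)|\Lambda_N|$.

These bounds are uniform in $Z$. Adding them, and letting $N\to\infty$
and then $\delta\to0$, we obtain
$$
\Theta\le2c'\varepsilon+(1-c')\Theta+4\alpha .
$$
Hence $\Theta\le2\varepsilon+4\alpha/c$. Since $c$ does not depend on
$\alpha$, we get $\Theta\le2\varepsilon$, and so $\Theta=0$. \qed

\subsection{Estimates using entropy production}

We now assume the hypotheses of Theorem \ref{main}, and work on a large
discrete torus $\TT$ whose side $N$ is a multiple of $K$. Here $\mu$
denotes the Gibbs measure on $\TT$, and $(\eta_t)$ the stationary chain.
Constants $C,c>0$ depend only on the interaction and the rates.

We often use \emph{finite energy}, that is, the bound
$\mu(\eta^x)\le C\mu(\eta)$. We also use the theorem of \cite{SZ,MO} that
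\eqref{SM} implies a uniform Poincar\'e inequality. After replacing $K$
by a multiple if necessary, it states that
\begin{equation}\label{poincare}
\operatorname{Var}_{\mu_\Lambda^\xi}(u)\le
C\sum_{x\in\Lambda}\mu_\Lambda^\xi\bigl[(u(\eta^x)-u(\eta))^2\bigr]
\end{equation}
for all finite regular $\Lambda$ and all $\xi$ and $u$. We apply
\eqref{SM} and \eqref{poincare} only to sets that do not wrap around the
torus.

For $g\ge0$, write $g_V=\mu(g\mid\eta_V)$ and define the Hellinger forms
$$
\CG_x(g)=\mu\bigl[(\sqrt{g(\eta^x)}-\sqrt{g(\eta)})^2\bigr],\qquad
\CS_{xy}(g)=\mu\bigl[(\sqrt{g(\eta^{xy})}-\sqrt{g(\eta)})^2\bigr].
$$
Both are convex in $g$, and $\CG_x(g)\le C\mu(g)$. Let
$$
\CD_z(f,g)=\frac12\sum_{\eta,\eta'}\mu(\eta)c_z(\eta,\eta')
\bigl(f(\eta')-f(\eta)\bigr)\bigl(g(\eta')-g(\eta)\bigr).
$$

Let $Y$ be a finite-valued function of the process up to some time
$u_0$. For $u>u_0$, let $f$ be the density with respect to $\mu$ of the
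law of $\eta_u$ given $Y$. Then $\EE f=1$ pointwise, and
$\partial_uf=\CL f$. If $c_z(\eta,\eta')>0$, then $f(\eta)$ and
$f(\eta')$ are both positive or both zero. Terms of the second kind are
omitted from all sums. The \emph{entropy production} at $z$ is
$$
\sigma_z=\EE\,\CD_z(f,\log f)\ge0 .
$$
If $Y'$ is a function of $Y$, then $f'=\EE(f\mid Y')$ is the density
given $Y'$. At time $u$, we have
$H(Y',\eta_V)=H(Y')+H(\eta_V)-\EE\mu(f'_V\log f'_V)$. The first two terms
do not depend on $u$, and therefore
\begin{equation}\label{deriv}
\frac{d}{du}H(Y',\eta_V)=\sum_z\EE\,\CD_z(f',\log f'_V).
\end{equation}

Fix a large multiple $s_0$ of $K$. Below, $s$ is always a multiple of $K$
with $s_0\le s\le N/20$. A regular set $V$ \emph{leaves room} at $y$ if
its complement contains a regular cube of side $4s$ at distance at most
$s$ from $y$. Put
$$
\gamma_s(y)=\max\EE\,\CG_y(f'_V),
$$
where the maximum is over all such $V$ and all functions $Y'$ of $Y$.

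The next two lemmas are proved in Section \ref{remaining}. The first
bounds the terms of \eqref{deriv}.

\begin{lem}\label{flux}
The quantity $\EE\,\CD_z(f',\log f'_V)$ vanishes if
$N_z\cap V=\emptyset$, and is at most $\sigma_z$ if $N_z\subset V$. If
$V$ leaves room at every point of $N_z$, then
$$
\EE\,\CD_z(f',\log f'_V)\le C\Bigl(s\,\sigma_z+s^{-1}\sum_{y\in N_z}\gamma_s(y)\Bigr).
$$
\end{lem}

The second says that, for a marginal, a flip can be imitated by an
exchange with a site that has been integrated out.

\begin{lem}\label{static}
For every $A\subset\TT$,
$$
\sum_{y\in A}\gamma_s(y)\le Cs^{-d}|A|+Cs^2\sum_{z:\,\dist(z,A)\le7s}\sigma_z .
$$
\end{lem}

We first estimate the information that survives a time gap. The argument
is of Nash type; compare \cite{BZ}.

\begin{prop}\label{time}
For $T\ge1$ and all $N$ sufficiently large in terms of $T$,
$$
I(\eta_0;\eta_T)\le CN^dT^{-d/2}.
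$$
\end{prop}

\begin{proof}
Take $Y=\eta_0$ and put $J(u)=I(\eta_0;\eta_u)=\EE\mu(f\log f)$. Then
$J(0)\le N^d\log2$ and $J'=-\sum_z\sigma_z$. Order the tiles of $[0,N)^d$
lexicographically, and let $V_k$ be the union of the first $k$ of them.
Given $\eta_{V_{k-1}}$, each configuration of the $k$th tile has
$\mu$-probability at least $c$. The logarithmic Sobolev inequality on a
single tile therefore gives
$$
J=\sum_k\EE\mu\Bigl(f_{V_k}\log\frac{f_{V_k}}{f_{V_{k-1}}}\Bigr)
\le C\sum_k\sum_{y\in V_k\setminus V_{k-1}}\EE\,\CG_y(f_{V_k}).
$$
The set $V_k$ leaves room at $y\in V_k\setminus V_{k-1}$ whenever the
first coordinate of $y$ is less than $N-5s$. The other sites contribute
at most $CsN^{d-1}$. If $N\ge s^{d+1}$, Lemma \ref{static} yields
$$
J\le CN^ds^{-d}-Cs^2J'.
$$
Hence there is a constant $M$ such that
$$
J(u+Ms^2)\le2^{-d-1}J(u)+CN^ds^{-d}.
$$
Apply this with $s=s_k=2^ks_0$ for $k=0,1,\dots$ in turn. By induction,
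$J(T_k)\le CN^ds_k^{-d}$, where $T_k=M(s_0^2+\dots+s_k^2)\le2Ms_k^2$.
Since $J$ is non-increasing, the claim follows.
\end{proof}

Next we estimate the information shared by different cubes. Let $r$ be a
multiple of $K$, and $N$ a large multiple of $8r$. Let $B_1,\dots,B_n$,
where $n=(N/8r)^d$, be the translates of $[0,r)^d$ by $8r\ZZ^d$. Let
$Y_i(u)$ record the configuration in $B_i$ at the integer times in
$[0,u]$, and let $Y(u)=(Y_1(u),\dots,Y_n(u))$.

\begin{prop}\label{space}
There are arbitrarily large $r$ such that, for all integers $t\ge1$ and
all large $N$ as above,
$$
\sum_{i=1}^nH(Y_i(t))-H(Y(t))\le Cn\bigl(tr^{-2}+e^{-cr}\bigr).
$$
\end{prop}

\begin{proof}
At each non-integer time $u$, define $\sigma_z$ and $\gamma_s$ from
$Y=Y(u)$. Suppose that $Y'$ consists of the records of some cubes
contained in $V$. A new observation then adds nothing to the pair
$(Y',\eta_V)$. Thus $H(Y',\eta_V)$ is continuous in $u$, equals
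$H(\eta_V)$ at $u=0$, and satisfies \eqref{deriv} between observations.

Let $\rho(z)$ be the distance from $z$ to $\bigcup B_i$, and define
\begin{align*}
\Delta(j)&=\frac1n\int_0^t\sum_{\rho(z)\ge j}\sigma_z\,du,\\
\Phi_s(l)&=\frac1n\int_0^t\sum_{|\rho(z)-l|\le R}
\Bigl(s\,\sigma_z+s^{-1}\sum_{y\in N_z}\gamma_s(y)\Bigr)du .
\end{align*}
Taking $V=\TT$ and $Y'=Y$ in \eqref{deriv}, we get
\begin{equation}\label{crude}
n\Delta(0)=H(Y(t),\eta_t)-H(\eta_0)\le H(Y(t))\le Cntr^d .
\end{equation}

\emph{Step 1: production is bounded by flux.} Let $l\le3r$ be a multiple
of $K$, let $4s\le r$, and put $V=\{\rho\le l\}$. This is a union of
regular cubes $V_i\supset B_i$, at distance more than $r$ from each
other. Its complement is a union of regular slabs of thickness at least
$r$. If $N_z$ meets both $V$ and $V^c$, then $|\rho(z)-l|\le R$, and $V$
and all the $V_i$ leave room at every point of $N_z$.

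At every time,
$$
H(Y,\eta)-H(Y,\eta_V)=H(\eta\mid\eta_V,Y)\le H(\eta\mid\eta_V).
$$
The right side is constant, and there is equality at time $0$. The
derivative of the left side therefore has non-positive integral over
$[0,t]$. By \eqref{deriv} and Lemma \ref{flux},
\begin{equation}\label{balance}
\Delta(l+R+1)\le C\,\Phi_s(l).
\end{equation}

\emph{Step 2: choice of the cut.} Let $16s\le j\le r$. Average
$\Phi_s(l)$ over the multiples $l$ of $K$ in $[2j,3j]$. Each site occurs
for a bounded number of values of $l$. The sites $y$ that occur lie in
$$
A=\{2j-2R\le\rho\le3j+2R\}.
$$
This set has at most $Cnjr^{d-1}$ elements, and its $7s$-neighbourhood
lies in $\{\rho\ge j\}$. By Lemma \ref{static}, some such $l$ satisfies
\begin{equation}\label{cut}
\Phi_s(l)\le C\,\frac sj\,\Delta(j)+Ctr^{d-1}s^{-d-1}.
\end{equation}

\emph{Step 3: iteration.} Take $s=j/M$, where $M\ge16$ is a fixed integer.
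If $M$ is large enough, \eqref{balance} and \eqref{cut} give
$$
\Delta(4j)\le4^{-d-2}\Delta(j)+Ctr^{d-1}j^{-d-1}.
$$
Put $j_k=4^kMs_0$, and let $r$ be one of the $j_k$. The numbers
$a_k=\Delta(j_k)j_k^{d+2}/(tr^d)$ satisfy $a_{k+1}\le a_k+Cj_k/r$ for
$j_k\le r$, and $a_0\le C$ by \eqref{crude}. Summing the geometric series
gives $\Delta(r)\le Ctr^{-2}$. Using \eqref{cut} once more, with $j=r$
and $s=r/M$, we find $l\in[2r,3r]$ with
\begin{equation}\label{goodcut}
\Phi_s(l)\le Ctr^{-2}.
\end{equation}

\emph{Step 4: shared information.} Define $V$ and the $V_i$ from this
$l$. We differentiate
$$
\sum_iH(Y_i,\eta_{V_i})-H(Y,\eta)
$$
using \eqref{deriv}. Each $N_z$ meets at most one $V_i$. By Lemma
\ref{flux}, the contribution of $z$ is non-positive unless $N_z$ meets
both $V$ and $V^c$. The total increase over $[0,t]$ is thus at most
$Cn\Phi_s(l)$. Subtracting the initial value, we obtain at time $t$
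\begin{equation}\label{cond}
\sum_iH(Y_i\mid\eta_{V_i})-H(Y\mid\eta)\le Cntr^{-2}.
\end{equation}

The quantity $\sum_iH(Y_i)-H(Y)$ is the relative entropy of a joint law
with respect to the product of its marginals. It can only increase when
each $Y_i$ is replaced by $(Y_i,\eta_{V_i})$. Since
$H(Y\mid\eta_V)\ge H(Y\mid\eta)$, it follows from \eqref{cond} that
$$
\sum_iH(Y_i)-H(Y)\le Cntr^{-2}+\sum_iH(\eta_{V_i})-H(\eta_V).
$$
The $4r$-neighbourhood of $B_i$ is a regular cube that meets no $V_j$
with $j\ne i$. By \eqref{SM}, conditioning on the exterior of this cube
changes the law of $\eta_{V_i}$ by at most $Ce^{-cr}$ in total variation.
As $|V_i|\le Cr^d$, it changes the entropy by at most $Ce^{-cr}$, with
new constants. The chain rule gives
$\sum_iH(\eta_{V_i})-H(\eta_V)\le Cne^{-cr}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We apply Theorem \ref{sparse} to the field $X(x,k)=\eta_k(x)$ on
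$\ZZ^{d+1}$. Let $0<\varepsilon<1$, take $r$ large as in Proposition
\ref{space}, and set
$$
t=\lfloor\varepsilon r^2\rfloor,\qquad T=\lceil r^2/\varepsilon\rceil .
$$
Consider the array with block $B=[0,r)^d\times\{0,\dots,t\}$, spatial
periods $8r$ and time period $t+T$. Its density is at least
$8^{-d}\varepsilon^2/3$, and its width tends to infinity with $r$.

On the torus, each time layer of the array has $n$ blocks. By the Markov
property, the mutual information between a layer and all earlier layers
is at most $I(\eta_0;\eta_T)$. Propositions \ref{time} and \ref{space}
therefore show that $m$ consecutive layers have joint entropy at least
$mn(H(X_B)-a)$, where
$$
a=C\bigl(tr^{-2}+e^{-cr}+r^dT^{-d/2}\bigr)\le C\varepsilon^{1/2}
$$
for large $r$. Let $F$ be a fixed finite set of spatial block positions.
Its $n$ translates cover every position $|F|$ times. By Shearer's
inequality, the $m|F|$ blocks above $F$ have joint entropy at least
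$m|F|(H(X_B)-a)$.

As $N\to\infty$, the Gibbs measures on the torus converge locally to the
unique Gibbs measure on $\ZZ^d$. The rates are bounded and have finite
range, so the finite-dimensional distributions of the processes converge
as well. The last entropy bound thus holds in infinite volume. Letting
$F$ and $m$ grow, we get $H(X_B\mid\CP)\ge H(X_B)-a$. By Pinsker's
inequality, the array is $C\varepsilon^{1/4}$-independent. Hence $X$ is
Bernoulli.

Multiplying all rates by $2^{-k}$ preserves the hypotheses. So, for each
$k$, the process sampled at the times $2^{-k}\ZZ$ is Bernoulli under
$\ZZ^d\times2^{-k}\ZZ$, and hence under the subgroup $\ZZ^{d+1}$. These
factors increase with $k$, and by right continuity of the paths they
generate the whole process. The action of $\ZZ^{d+1}$ is therefore
Bernoulli. The time-one map of an i.i.d.\ field on $\ZZ^{d+1}$ is a
Bernoulli shift, which gives the last assertion.
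\end{proof}

\subsection{Examples}

We spell out the special cases \eqref{one}--\eqref{three} of the
Introduction. In both propositions, neighbours $x,y$ exchange their
values at a rate $c(x,y,\eta)>0$ that is translation invariant and of
finite range.

\begin{prop}
Suppose that $c(x,y,\eta)=c(x,y,\eta^{xy})$. For every $d\ge1$ and
$0<p<1$, the stationary process whose marginal is the product measure of
density $p$ is Bernoulli under $\ZZ^d\times\RR$.
\end{prop}

\begin{proof}
The interaction consists of a chemical potential alone. The rates are
reversible, and the left side of \eqref{SM} is zero.
\end{proof}

\begin{prop}
Suppose that the rates are reversible for a finite-range interaction at
inverse temperature $\beta$. The equilibrium process is Bernoulli under
$\ZZ^d\times\RR$ if $d=1$, or if $\beta$ is small. For the nearest
neighbour Ising ferromagnet on $\ZZ^2$, it is Bernoulli if
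$\beta<\beta_c$ or if the external field is non-zero.
\end{prop}

\begin{proof}
Condition \eqref{SM} follows from the Perron--Frobenius theorem if $d=1$,
and from Dobrushin's condition if $\beta$ is small. For the planar Ising
model in the stated region, it is the theorem of Martinelli, Olivieri
and Schonmann \cite{MOS}, as completed by Schonmann and Shlosman
\cite{SS}.
\end{proof}

\section{Remaining proofs}\label{remaining}

\subsection{Proof of Lemma \ref{flux}}

If $N_z\cap V=\emptyset$, the moves at $z$ do not change $f'_V$, and the
first assertion follows.

Let $w(\eta,\eta')=\frac12\mu(\eta)c_z(\eta,\eta')$, which is a symmetric
finite measure. Let $a$ and $a'$ be the conditional $w$-averages of
$f'(\eta)$ and $f'(\eta')$ given $(\eta_V,\eta'_V)$. Put $b=f'_V(\eta)$
and $b'=f'_V(\eta')$. Then
$$
\CD_z(f',\log f'_V)=w\bigl[(a'-a)\log(b'/b)\bigr].
$$
The function $\psi=(a'-a)\log(a'/a)$ is jointly convex in $a,a'$. Two
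applications of Jensen's inequality give $\EE\,w[\psi]\le\sigma_z$.

Given $(\eta_V,\eta'_V)=(\xi,\xi')$, the law of $\eta$ under $w$ has a
density with respect to $\mu(\cdot\mid\eta_V=\xi)$ that is proportional
to
$$
\sum_{\eta':\,\eta'_V=\xi'}c_z(\eta,\eta').
$$
If $N_z\subset V$, this is constant. Then $a=b$ and, by symmetry,
$a'=b'$, which proves the second assertion. In general, the sum is
bounded, depends only on $\eta_{N_z}$, and is at least $c$ when it is not
zero. By finite energy the density is bounded by a constant $C_0$, so
that $a\le C_0b$ and $a'\le C_0b'$.

We claim that
\begin{equation}\label{elem}
(a'-a)\log(b'/b)\le\psi+4\sqrt{C_0\psi}\,\bigl|\sqrt{b'}-\sqrt b\bigr| .
\end{equation}
By symmetry we may assume $a'>a>0$. We may also assume $b'>b$, since
otherwise the left side is not positive. From
$\psi\ge4(\sqrt{a'}-\sqrt a)^2$ we get $a'-a\le\sqrt{a'\psi}$. If
$b'\le4b$, then $a'\le4C_0b$, and \eqref{elem} follows from
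$\log(b'/b)\le2(\sqrt{b'}-\sqrt b)/\sqrt b$. If $b'>4b$, we use
$$
\log\frac{b'}b\le\log\frac{a'}a+\log\frac{C_0b'}{a'}
\le\log\frac{a'}a+\sqrt{\frac{C_0b'}{a'}}
$$
together with $\sqrt{b'}\le2(\sqrt{b'}-\sqrt b)$. This proves
\eqref{elem}.

The right side of \eqref{elem} is at most
$C(s\psi+s^{-1}(\sqrt{b'}-\sqrt b)^2)$. Passing from $\eta$ to $\eta'$
one flip at a time, and using finite energy, we have
$$
w\bigl[(\sqrt{b'}-\sqrt b)^2\bigr]\le C\sum_{y\in N_z}\CG_y(f'_V).
$$
Taking expectations completes the proof. \qed

\subsection{Proof of Lemma \ref{static}}

We need three estimates. The first is a version of the sweeping out
inequalities of \cite{SZ}.

\begin{lem}\label{sweep}
If $V$ is regular and $g\ge0$, then
$$
\CG_y(g_V)\le C\sum_{|x-y|\le s/2}e^{-c|x-y|}\CG_x(g)+Ce^{-cs}\mu(g).
$$
\end{lem}

\begin{proof}
The left side is zero unless $y\in V$. Fix $\xi=\eta_V$, and let $\pi$ be
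the conditional law of $\eta_{V^c}$. The conditional law given $\xi^y$ is
$k\pi$, where $k\le C$ depends only on the sites in $B(y,R)$. Put
$u=\sqrt{g(\xi,\cdot)}$ and $u'=\sqrt{g(\xi^y,\cdot)}$. By the triangle
inequality in $L^2(k\pi)$,
\begin{equation}\label{split}
\bigl|\sqrt{g_V(\xi^y)}-\sqrt{g_V(\xi)}\bigr|
\le C\pi\bigl[(u'-u)^2\bigr]^{1/2}+\frac{|\pi[(k-1)u^2]|}{\pi[u^2]^{1/2}},
\end{equation}
where the last term is absent if $u=0$.

For $R\le n\le n_0=\lfloor s/4\rfloor$, let $\Lambda_n$ be the union of
the tiles in $V^c$ that meet $B(y,n)$. Let $k_n$ and $u_n$ be the
conditional $\pi$-expectations of $k$ and $u$ given the sites outside
$\Lambda_n$, and put $k_{R-1}=k$. By \eqref{SM}, the oscillation of $k_n$
is at most $Ce^{-cn}$. Since $\pi(k_n)=1$, we have
$|k_n-1|\le Ce^{-cn}$. The function $k_{n-1}-k_n$ has conditional mean
zero given the sites outside $\Lambda_n$. By the Cauchy--Schwarz
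inequality and \eqref{poincare},
\begin{align*}
\bigl|\pi[(k_{n-1}-k_n)u^2]\bigr|&=\bigl|\pi[(k_{n-1}-k_n)(u-u_n)(u+u_n)]\bigr|\\
&\le Ce^{-cn}\pi[u^2]^{1/2}
\Bigl(\sum_{x\in\Lambda_n}\pi\bigl[(u(\eta^x)-u(\eta))^2\bigr]\Bigr)^{1/2}.
\end{align*}
Also $|\pi[(k_{n_0}-1)u^2]|\le Ce^{-cs}\pi[u^2]$. Insert the sum of these
bounds in \eqref{split}, square, and average over $\xi$. Since
$\Lambda_n\subset B(y,n+K)\subset B(y,s/2)$, the lemma follows.
\end{proof}

The second estimate uses a hidden cube as a reservoir of particles.

\begin{lem}\label{reservoir}
Let $W$ be a regular cube of side $s$ with $\dist(x,W)>R$. If $g\ge0$ is
a random function with $\EE g=1$ pointwise, then
$$
\EE\,\CG_x(g_{W^c})\le Cs^{-d}+Cs^{-d}\sum_{v\in W}\EE\,\CS_{xv}(g).
$$
\end{lem}

\begin{proof}
Fix a configuration $\xi$ on $W^c$ with $\xi(x)=1$. The configuration
$\zeta$ in $W$ has the same conditional law $\pi$ given $\xi$ and given
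$\xi^x$. Put $G=g(\xi,\cdot)$ and $G'=g(\xi^x,\cdot)$. Define a
probability measure on pairs $(\zeta,v)$, $v\in W$, by
$$
m(\zeta,v)=Z^{-1}\pi(\zeta)\mathbf 1\{\zeta(v)=0\}.
$$
By finite energy, $Z\ge cs^d$. Under $m$, the laws of $\zeta$ and
$\zeta^v$ are $\phi\pi$ and $\phi'\pi$, where
$$
\phi(\zeta)=\frac1Z\sum_{v:\,\zeta(v)=0}1,\qquad
\phi'(\zeta)=\frac1Z\sum_{v:\,\zeta(v)=1}\frac{\pi(\zeta^v)}{\pi(\zeta)}.
$$
Both functions have mean one, and a flip changes them by at most
$Cs^{-d}$. By \eqref{poincare}, their variances are at most $Cs^{-d}$.

When $\zeta(v)=0$, the configuration $(\xi^x,\zeta^v)$ is obtained from
$(\xi,\zeta)$ by exchanging $x$ and $v$. The triangle inequality in
$L^2(m)$ gives
$$
\bigl(\sqrt{\pi(\phi'G')}-\sqrt{\pi(\phi G)}\bigr)^2
\le Cs^{-d}\sum_{v\in W}\pi\bigl[(\sqrt{g(\eta^{xv})}-\sqrt{g(\eta)})^2\bigr],
$$
with $\eta=(\xi,\zeta)$. The triangle inequality in $L^2(\pi)$ gives
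$$
\bigl(\sqrt{\pi(\phi G)}-\sqrt{\pi(G)}\bigr)^2
\le\pi\bigl[G(\sqrt\phi-1)^2\bigr]\le\pi\bigl[G(\phi-1)^2\bigr].
$$
Since $\EE G=1$, the expectation of the last expression is
$\operatorname{Var}_\pi(\phi)\le Cs^{-d}$. The same holds for $\phi'$ and
$G'$. Now $\pi(G)=g_{W^c}(\xi)$ and $\pi(G')=g_{W^c}(\xi^x)$. We combine
the three bounds and sum over $\xi$, using $\mu(\xi^x)\le C\mu(\xi)$.
\end{proof}

The third estimate is the moving particle lemma; see Spohn and Yau
\cite{SY} and Quastel \cite{Qu}. We include a proof, since a logarithmic
loss here would be too much for our purpose.

\begin{lem}\label{moving}
For $0<|v|\le6s$ there is a set $\Pi_v\subset B(0,|v|+C)$, with at most
$C|v|$ elements, such that for all $x$
$$
\EE\,\CS_{x,x+v}(f)\le C|v|\sum_{z\in x+\Pi_v}\sigma_z .
$$
\end{lem}

\begin{proof}
An exchange over a bounded distance can be carried out by a bounded
number of nearby moves of positive rate. By finite energy and
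$4\CD_z(\sqrt f,\sqrt f)\le\CD_z(f,\log f)$, the lemma holds for bounded
$v$.

For larger $v$, choose sites $x=x_0,x_1,\dots,x_n=x+v$ along the segment
from $x$ to $x+v$, in a translation covariant way. We require that
$n\le|v|$, that consecutive sites are at bounded distance, and that any
two are at distance more than $R$. Condition on all other sites. The
variables $\eta(x_i)$ are then independent, with means
$p_i\in[\kappa,1-\kappa]$ for a constant $\kappa>0$. Let $\pi$ be their
law, and put
$$
S_{ij}=\pi\bigl[(\sqrt{f(\eta^{x_ix_j})}-\sqrt{f(\eta)})^2\bigr].
$$
It suffices to prove that $S_{0n}\le Cn\sum_lS_{l,l+1}$.

We begin with the weaker bound
\begin{equation}\label{poly}
S_{ij}\le C(j-i)^5\sum_{i\le l<j}S_{l,l+1}.
\end{equation}
Suppose that $x_i$ is occupied and $x_j$ is empty; the other case is
symmetric. Move the last particle among $x_i,\dots,x_j$ step by step to
$x_j$. Then move the preceding particle to the place just vacated, and
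so on. This produces $\eta^{x_ix_j}$ and uses each of the $j-i$ links
once. Every intermediate configuration differs from $\eta$ in at most
four places. It therefore has probability comparable to that of $\eta$,
and it arises from at most $C(j-i)^4$ choices of $\eta$. The
Cauchy--Schwarz inequality gives \eqref{poly}.

Now, given $\eta$, mark the indices independently. The index $i$ is
marked with probability $\kappa/p_i$ if $\eta(x_i)=1$, and with
probability $\kappa/(1-p_i)$ otherwise. Both probabilities are at least
$\kappa$. Given the marks and the values at the unmarked sites, the
values at the marked sites are independent fair coins, so their law is
invariant under permutations.

If $0$ and $n$ are marked, their transposition is a product of at most
$2n$ transpositions of consecutive marked indices, each used at most
twice. Given $\eta$, the indices $0$ and $n$ are marked with probability
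at least $\kappa^2$, and $i<j$ are consecutive marked indices with
probability at most $(1-\kappa)^{j-i-1}$. Hence
$$
\kappa^2S_{0n}\le4n\sum_{i<j}(1-\kappa)^{j-i-1}S_{ij}.
$$
By \eqref{poly}, the right side is at most $Cn\sum_lS_{l,l+1}$.
\end{proof}

We can now prove Lemma \ref{static}. Suppose that $V$ leaves room at $y$.
A suitable corner of the cube of side $4s$ in $V^c$ is a regular cube $W$
of side $s$ with $\dist(y,W)>s$ and $W\subset B(y,5s)$. Apply Lemma
\ref{sweep} to $g=f'_{W^c}$, for which $g_V=f'_V$. Then apply Lemma
\ref{reservoir} to $f'$ at each $x\in B(y,s/2)$. By convexity,
$\EE\,\CS_{xv}(f')\le\EE\,\CS_{xv}(f)$. We obtain
$$
\gamma_s(y)\le Cs^{-d}+Cs^{-d}\sum_{|x-y|\le s/2}e^{-c|x-y|}
\sum_{0<|v|\le6s}\EE\,\CS_{x,x+v}(f).
$$
Sum over $y\in A$ and use Lemma \ref{moving}. For fixed $v$, a site $z$
belongs to $x+\Pi_v$ for at most $Cs$ values of $x$. There are at most
$Cs^d$ values of $v$, and all the sites $z$ that occur are within
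distance $7s$ of $A$. This gives the stated bound. \qed

\begin{thebibliography}{99}

\bibitem{Au} T. Austin, \emph{Bernoullicity of unique equilibrium measures
and differentiability of the pressure}, arXiv:2611.37709 (2026).

\bibitem{BS} J. van den Berg and J. E. Steif, \emph{On the existence and
nonexistence of finitary codings for a class of random fields}, Ann.
Probab. \textbf{27} (1999), 1501--1522.

\bibitem{BZ} L. Bertini and B. Zegarli\'nski, \emph{Coercive inequalities
for Kawasaki dynamics. The product case}, Markov Process. Related Fields
\textbf{5} (1999), 125--162.

\bibitem{Fr} J. Fritz, \emph{On the diffusive nature of entropy flow in
infinite systems: remarks to a paper by Guo--Papanicolau--Varadhan}, Comm.
Math. Phys. \textbf{133} (1990), 331--352.

\bibitem{Gol} S. Goldstein, \emph{Space-time ergodic properties of systems
of infinitely many independent particles}, Comm. Math. Phys. \textbf{39}
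(1975), 303--327.

\bibitem{HS} R. A. Holley and D. W. Stroock, \emph{In one and two
dimensions, every stationary measure for a stochastic Ising model is a
Gibbs state}, Comm. Math. Phys. \textbf{55} (1977), 37--45.

\bibitem{JOP} A. Johansson, A. \"Oberg and M. Pollicott, \emph{Unique
Bernoulli $g$-measures}, J. Eur. Math. Soc. \textbf{14} (2012), 1599--1615.

\bibitem{Ka} J. W. Kammeyer, \emph{A complete classification of the
two-point extensions of a multidimensional Bernoulli shift}, J. Analyse
Math. \textbf{54} (1990), 113--163.

\bibitem{LY} S. L. Lu and H.-T. Yau, \emph{Spectral gap and logarithmic
Sobolev inequality for Kawasaki and Glauber dynamics}, Comm. Math. Phys.
\textbf{156} (1993), 399--433.

\bibitem{MO} F. Martinelli and E. Olivieri, \emph{Approach to equilibrium
of Glauber dynamics in the one phase region. II. The general case}, Comm.
Math. Phys. \textbf{161} (1994), 487--514.

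\bibitem{MOS} F. Martinelli, E. Olivieri and R. H. Schonmann, \emph{For 2-D
lattice spin systems weak mixing implies strong mixing}, Comm. Math. Phys.
\textbf{165} (1994), 33--47.

\bibitem{Or} D. S. Ornstein, \emph{Ergodic theory, randomness, and
dynamical systems}, Yale University Press, 1974.

\bibitem{OW} D. S. Ornstein and B. Weiss, \emph{Entropy and isomorphism
theorems for actions of amenable groups}, J. Analyse Math. \textbf{48}
(1987), 1--141.

\bibitem{Qu} J. Quastel, \emph{Bulk diffusion in a system with site
disorder}, Ann. Probab. \textbf{34} (2006), 1990--2036.

\bibitem{SS} R. H. Schonmann and S. B. Shlosman, \emph{Complete analyticity
for 2D Ising completed}, Comm. Math. Phys. \textbf{170} (1995), 453--482.

\bibitem{SY} H. Spohn and H.-T. Yau, \emph{Bulk diffusivity of lattice
gases close to criticality}, J. Stat. Phys. \textbf{79} (1995), 231--241.

\bibitem{St1} J. E. Steif, \emph{$\bar d$-convergence to equilibrium and
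space-time Bernoullicity for spin systems in the $M<\varepsilon$ case},
Ergodic Theory Dynam. Systems \textbf{11} (1991), 547--575.

\bibitem{St2} J. E. Steif, \emph{Space-time Bernoullicity of the lower and
upper stationary processes for attractive spin systems}, Ann. Probab.
\textbf{19} (1991), 609--635.

\bibitem{SZ} D. W. Stroock and B. Zegarli\'nski, \emph{The logarithmic
Sobolev inequality for discrete spin systems on a lattice}, Comm. Math.
Phys. \textbf{149} (1992), 175--193.

\end{thebibliography}
\end{document}
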